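\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hb}{H_{\mathrm{b}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Capacity Regions of $K$-Identification\\ with and without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $K$-identification, the receiver asks whether the transmitted message lies in a set of $K=2^{n\kappa}$ messages that the transmitter does not know. We determine the capacity region of this problem, with a strong converse, for every discrete memoryless channel in four settings. For randomized encoding, the region is $R+\kappa\le C$, which closes the gap left by Ahlswede. For deterministic encoding, it is given by a single-letter formula of information-bottleneck type. With noiseless feedback, it is $R/H^*+\kappa/C\le1$ for both kinds of encoders, where $H^*$ is the corresponding identification-feedback capacity. It is therefore optimal to generate common randomness first and to send a hash afterwards. We also find the second-order behavior for randomized encoding and, under a simple-dispersion condition, for both feedback settings. The proofs use weighted hashing, counting of high-probability output sequences, and martingale methods.
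\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{I}{n} identification via channels, the receiver only wants to know whether one particular message was sent. Ahlswede and Dueck \cite{AD1} showed that a randomized encoder then supports about $2^{2^{nC}}$ messages, where $n$ is the blocklength and $C$ is the transmission capacity. In his general theory of information transfer, Ahlswede \cite{Ahl} introduced \emph{$K$-identification}, which interpolates between this task and transmission. The receiver holds an arbitrary set of $K$ out of $N$ messages and has to decide whether the transmitted message belongs to it. For $N=2^{2^{nR}}$ and $K=2^{n\kappa}$, Ahlswede proved that $R+2\kappa<C$ is sufficient and that $R+\kappa\le C$ is necessary. He left the capacity region open.

The problem has recently reappeared as the computation of Boolean functions via channels. Zhu and Frey \cite{ZF1} obtained bounds for six growth regimes of $K$, which match only when $K$ is constant; see \cite{ZF2} for a continuation of that work and \cite{He} for explicit codes. For deterministic encoders, $N$ grows only exponentially. The capacity is known for $K=1$ \cite{SPBD}, and exponentially large $K$ was studied for the binary symmetric channel (BSC) in \cite{Dab} (see Remark~\ref{rem:bsc}). We know of no earlier characterization of the region for deterministic encoding over a general discrete memoryless channel (DMC), or for encoding with feedback.

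For $K=1$, noiseless feedback turns the channel noise into common randomness, and a two-phase code is optimal \cite{AD2}. The first phase produces a random seed, and the second phase carries a hash of the message, called the tag. Mross, Deppe, and Jorswieck \cite{MDJ} refined this scheme to second order. Their key idea is that a seed need not be uniform or typical: it suffices that its probability lies below a threshold. Hash collisions are then controlled by a weighted Chernoff bound. Conversely, the sequences above the threshold are few enough to be counted, and a martingale argument shows how likely they are.

In this work, we use that idea for $K$-identification. We show that Ahlswede's outer bound is the capacity region for randomized encoding, and we give the second-order term for every growth rate of $K$. With feedback, the tag has linear length, so the two phases compete for channel uses. We apply the threshold as a stopping rule, both in the code and in the converse, and prove that nothing is gained by overlapping the phases. For deterministic encoding without feedback there is no seed, and a further argument is needed. By counting the inputs that are compatible with a union of threshold sets, we construct codes of rate above $C$ in which \emph{every} $K$ codewords form a good transmission code.

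Several other ingredients come from earlier work. Our rule for resolving hash collisions is adapted from the one-probe membership scheme of Buhrman, Miltersen, Radhakrishnan, and Venkatesh \cite{BMRV}. Concatenating their data structure with a transmission code already achieves the pairs with $R+\kappa<C$, a connection that appears to have gone unnoticed. The randomized converse combines Ahlswede's reduction \cite{Ahl} with truncated soft covering \cite{HV,Wat}. The martingale treatment of feedback in \cite{MDJ} goes back to \cite{WSA}. Our deterministic code uses the container idea of Kleitman and Winston \cite{KW} and an image-size estimate in the style of \cite{CK}. Its last step, from small equivocation to unique decoding, follows ideas in \cite{Kud,PSW}.

Section~\ref{sec:nofb} presents the model and the results without feedback, and Section~\ref{sec:fb} those with feedback. Section~\ref{sec:num} evaluates them for the BSC. The proofs occupy Sections~\ref{sec:proof-rand}--\ref{sec:proof-fb}.

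\subsection{Notation}
We write $[N]=\{1,\dots,N\}$. The type of a sequence $x^n$ is $P_{x^n}$. For an input distribution $P$, the output distribution is $PW$, the mutual information is $I(P,W)$, and $H(W|P)=\sum_xP(x)H(W(\cdot|x))$. Inequalities between measures are pointwise. The standard normal distribution function is $\Phi$, and $\hb$ is the binary entropy. We use $\log$ for base $2$ and $\ln$ for base $e$. In all asymptotic arguments, $n$ is taken sufficiently large.

\section{$K$-Identification without Feedback}\label{sec:nofb}
\subsection{System Model and Preliminaries}
Let $W$ be a DMC with finite alphabets $\cX$, $\cY$ and capacity $C>0$. Without loss of generality, every output symbol can occur and the rows $W(\cdot|x)$ are pairwise distinct.

\begin{definition}\label{def:code}
Let $1\le K\le N/2$. A \emph{randomized $(n,N,K,\lambda_1,\lambda_2)$-code} consists of distributions $P_i$ on $\cX^n$, $i\in[N]$, and decoding sets $\cD_S\subset\cY^n$ for all $S\subset[N]$ with $|S|=K$, such that the output distributions $Q_i=P_iW^n$ satisfy
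\begin{align}
Q_i(\cD_S)&\ge1-\lambda_1 &&\text{for } i\in S,\\
Q_i(\cD_S)&\le\lambda_2 &&\text{for } i\notin S.
\end{align}
The code is \emph{deterministic} if every $P_i$ is a point mass.
\end{definition}

The restriction $K\le N/2$ loses nothing, since $S$ can be replaced by its complement. For each class of codes, $\lambda^*=\lambda^*(n,N,K)$ denotes the infimum of $\lambda_1+\lambda_2$. The parameters $N$ and $K$ depend on $n$, and we set
\begin{equation}
k:=\log K,\qquad r:=\log\log(2N/K).
\end{equation}

\begin{definition}
Let $R,\kappa>0$. A sequence $(N,K)$ has \emph{rates} $(R,\kappa)$ if $\frac1n\log K\to\kappa$ and $\frac1n\log\log N\to R$. For deterministic codes without feedback, the second condition is replaced by $\frac1n\log N\to R$. The \emph{capacity region} is the closure of the set of rates of sequences with $\lambda^*\to0$. The \emph{strong converse} holds if $\lambda^*\to1$ for all sequences with rates outside this region.
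\end{definition}

On the double exponential scale, we have $r/n\to R$.

\begin{theorem}[Ahlswede \cite{Ahl}]
The capacity region for randomized codes contains all pairs $R,\kappa\ge0$ with $R+2\kappa\le C$, and each of its points satisfies $R+\kappa\le C$.
\end{theorem}

For the second-order statements, let
\begin{equation}
V(P):=\sum_xP(x)\Var_{W(\cdot|x)}\left[\log\frac{W(Y|x)}{PW(Y)}\right].
\end{equation}
Let $V_{\min}$ and $V_{\max}$ be its extreme values over the capacity-achieving $P$. We use the following standard facts \cite{PPV}. The function $V$ is continuous. All capacity-achieving $P$ have the same output distribution $Q_C$. It is strictly positive and satisfies $D(W(\cdot|x)\|Q_C)\le C$, with equality on the support of each such $P$. For these $P$, the value $V(P)$ is also the unconditional variance of the information density.

\subsection{Main Results}
\begin{theorem}\label{thm:rand}
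For randomized codes and any sequence $(N,K)$,
\begin{equation}
\lambda^*\to\begin{cases}0&\text{if }\limsup\,(r+k)/n<C,\\ 1&\text{if }\liminf\,(r+k)/n>C.\end{cases}
\end{equation}
In particular, the capacity region is $\{R,\kappa\ge0:R+\kappa\le C\}$ and the strong converse holds. If $V_{\min}>0$ and $r+k=nC+\ell\sqrt n+o(\sqrt n)$, then
\begin{equation}
\lambda^*\to\Phi\big(\ell/\sqrt{V_\ell}\big),
\end{equation}
where $V_\ell=V_{\min}$ for $\ell\le0$ and $V_\ell=V_{\max}$ for $\ell>0$.
\end{theorem}

The proof is given in Section~\ref{sec:proof-rand}.

\begin{remark}
With $N=2^m$, Theorem~\ref{thm:rand} shows that all upper bounds in \cite[Theorem~2]{ZF1} are attained. For instance, for $K=2^{\gamma m}$ with $0<\gamma<1$, the best ratio $m/n$ is $C/\gamma$, whereas the lower bound given there is $C$.
\end{remark}

For deterministic codes, define
\begin{align}
G(P,\kappa)&:=\min\{I(X;U,Y):\ I(X;Y|U)\le\kappa\},\label{eq:G}\\
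G(\kappa)&:=\sup_PG(P,\kappa).
\end{align}
Here $X\sim P$, the channel from $X$ to $Y$ is $W$, and $U$ ranges over finite random variables such that $U-X-Y$ is a Markov chain. This is a form of the conditional entropy bound of \cite{WW}, also known as the information bottleneck. Note that
\begin{align}
I(X;U,Y)&=I(U;X)+I(X;Y|U)\nonumber\\
&=H(X)-H(X|U,Y).\label{eq:identity}
\end{align}
By the support lemma \cite{CK}, $U$ needs at most $|\cX|+1$ values. By compactness, the minimum is attained and $G(P,\kappa)$ is jointly lower semicontinuous.

\begin{theorem}\label{thm:det}
The capacity region for deterministic codes is
\begin{equation}
\{(R,\kappa):\ 0\le\kappa\le R\le G(\kappa)\},
\end{equation}
and the strong converse holds.
\end{theorem}

The proof is given in Section~\ref{sec:proof-det}. The function $G$ decreases from the deterministic identification capacity $G(0)=\log|\cX|$ to the transmission capacity, since $G(\kappa)=C$ for $\kappa\ge C$.

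\begin{corollary}\label{cor:bsc}
For the BSC with crossover probability $p\in(0,\frac12)$, let $q*p=q(1-p)+(1-q)p$. Then, for $q\in[0,\frac12]$,
\begin{equation}
G(\kappa)=1-\hb(q)+\kappa\quad\text{at}\quad\kappa=\hb(q*p)-\hb(p).
\end{equation}
\end{corollary}
\begin{IEEEproof}
Let $X$ be uniform, let $U$ be feasible, and write $H(X|U)=\hb(q')$ with $q'\le\frac12$. Mrs.\ Gerber's lemma \cite{WZ} states that $H(Y|U)\ge\hb(q'*p)$. Hence $q'\le q$ and
\[
H(X|U,Y)\le\hb(q')-\hb(q'*p)+\hb(p).
\]
The right side is the equivocation of a Bernoulli$(q')$ input. It is concave and symmetric about $\frac12$, and thus at most $\hb(q)-\kappa$. This proves the lower bound.

Now let $X$ be Bernoulli$(q_0)$, where $q_0\le\frac12$ by symmetry. If $q_0\le q$, a constant $U$ gives $G(P,\kappa)\le\kappa$. Otherwise, write $X$ as the sum modulo $2$ of a bit $U$ and an independent Bernoulli$(q)$ bit. This gives $G(P,\kappa)\le\hb(q_0)-\hb(q)+\kappa$.
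\end{IEEEproof}

\begin{remark}\label{rem:bsc}
The preprint \cite{Dab} states a capacity for the BSC that does not depend on $\kappa$ within a range of admissible values. Under Definition~\ref{def:code}, which requires small errors for every set $S$, the largest rate is strictly below $G(0)=1$ for every fixed $\kappa>0$.
\end{remark}

\section{$K$-Identification with Feedback}\label{sec:fb}
\subsection{System Model and Preliminaries}
A feedback strategy $f=(f^1,\dots,f^n)$ chooses the inputs as $X_t=f^t(Y^{t-1})$. Feedback codes are defined as in Definition~\ref{def:code}, except that $P_i$ is a distribution on strategies and $Q_i$ is the resulting distribution of $Y^n$. Let
\begin{equation}
H^*:=\begin{cases}\max_xH(W(\cdot|x))&\text{for deterministic codes},\\ \max_PH(PW)&\text{for randomized codes}.\end{cases}
\end{equation}
This is the identification-feedback capacity for $K=1$ \cite{AD2}. We assume $H^*>0$. This only excludes deterministic codes on noiseless channels, where feedback carries no information and Theorem~\ref{thm:det} applies.

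In the randomized case, the maximizing output distribution $Q_H$ is unique by strict concavity. The derivative of the entropy at $Q_H$ in the direction of $W(\cdot|x)$ is nonpositive, so
\begin{equation}\label{eq:kkt}
\sum_yW(y|x)\log\frac1{Q_H(y)}\le H^*\quad\text{for all }x.
\end{equation}
Thus $Q_H$ is strictly positive, and equality holds on the support of every maximizing $P$. We set $V_H:=\Var_{Q_H}[\log Q_H(Y)]$.

\begin{definition}
The \emph{simple-dispersion condition} holds if $V_{\min}=V_{\max}=:V$. For deterministic codes, we also require that $\Var_{W(\cdot|x)}[\log W(Y|x)]$ is the same for all $x$ that attain $H^*$, and $V_H$ then denotes this value.
\end{definition}

\subsection{Main Result}
\begin{theorem}\label{thm:fb}
For deterministic and for randomized feedback codes, the capacity region is
\begin{equation}
\left\{R,\kappa\ge0:\ \frac R{H^*}+\frac\kappa C\le1\right\},
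\end{equation}
and the strong converse holds. Suppose further that the simple-dispersion condition holds, that $r/(nH^*)\to\alpha\in(0,1)$, and that
\begin{equation}\label{eq:fb-second}
\frac r{H^*}+\frac kC=n+\ell\sqrt n+o(\sqrt n).
\end{equation}
Then $\lambda^*\to\Phi(\ell/\sigma)$, provided that
\begin{equation}
\sigma^2:=\alpha\frac{V_H}{(H^*)^2}+(1-\alpha)\frac V{C^2}>0.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof-fb}. One might expect a larger region, because the noise keeps producing common randomness while the tag is sent. The converse shows that this randomness comes too late. Until about $r$ bits of randomness have accumulated, some $K$ messages have almost the same output distribution. The remaining channel uses must then separate these $K$ messages on their own.

\section{Numerical Results}\label{sec:num}
Consider the BSC with $p=0.1$, for which $C\approx0.531$. With feedback, $H^*\approx0.469$ for deterministic codes and $H^*=1$ for randomized codes. Table~\ref{tab:bsc} lists the largest $R$ for the values of $\kappa$ that correspond to $q=0.05$, $0.125$, and $0.25$ in Corollary~\ref{cor:bsc}. At $\kappa\approx0.253$, the optimal randomized rate is about eleven times Ahlswede's inner bound.

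\begin{table}[ht]
\centering
\caption{Largest rate $R$ for the BSC with $p=0.1$}\label{tab:bsc}
\begin{tabular}{llccc}
\toprule
&&\multicolumn{3}{c}{$\kappa$}\\
Codes&Scale&$0.115$&$0.253$&$0.412$\\
\midrule
Inner bound of \cite{Ahl}&$\log\log N$&0.301&0.025&none\\
Randomized&$\log\log N$&0.416&0.278&0.119\\
Deterministic, feedback&$\log\log N$&0.367&0.246&0.105\\
Randomized, feedback&$\log\log N$&0.783&0.524&0.224\\
Deterministic&$\log N$&0.829&0.709&0.601\\
\bottomrule
\end{tabular}
\end{table}

The dispersion is $V\approx0.904$. We have $V_H=V$ for deterministic codes and $V_H=0$ for randomized codes. For phases of equal length, $\alpha=\frac12$, this gives $\sigma^2\approx3.66$ and $\sigma^2\approx1.60$, respectively.

\section{Proof of Theorem \ref{thm:rand}}\label{sec:proof-rand}
\subsection{Achievability}
The first lemma extends the weighted Chernoff argument of \cite{MDJ} from pairs of messages to sets, and then resolves collisions in the manner of \cite{BMRV}. The weights are needed in Section~\ref{sec:proof-fb}.

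\begin{lemma}\label{lem:hash}
Let $0<\epsilon\le1$, let $\rho\ge2^{r+1}/\epsilon$, and let $M\ge15K/\epsilon$ be an integer. Let $\Omega$ be a finite set of seeds with weights $0\le w_\omega\le1/\rho$ and $\sum_\omega w_\omega\le1$. Then there are functions $F_i:\Omega\to[M]$, $i\in[N]$, with the following property. For each $S$ with $|S|=K$ there is a set $A_S\subset\Omega\times[M]$ such that
\begin{align}
\sum_\omega w_\omega\ind\{(\omega,F_i(\omega))\notin A_S\}&\le2\epsilon\quad\text{for }i\in S,\label{eq:hash1}\\
\sum_\omega w_\omega\ind\{(\omega,F_i(\omega))\in A_S\}&\le2\epsilon\quad\text{for }i\notin S.\label{eq:hash2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Give each pair $(\omega,j)$ the weight $w_\omega$, and write $w(\cdot)$ for total weight. Let $\cN(i)$ be the graph of $F_i$, let $\cN(T)=\bigcup_{i\in T}\cN(i)$, and define the collision weight
\[
c(T):=\sum_{i\in T}w(\cN(i))-w(\cN(T)).
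\]
We first find functions such that
\begin{equation}\label{eq:expand}
c(T)\le\epsilon|T|\quad\text{whenever }|T|\le2K.
\end{equation}
Choose all values $F_i(\omega)$ independently and uniformly. Fix $T$ with $|T|=t\le2K$, and reveal the values for $i\in T$ one at a time. Let $Z_{\omega,i}$ indicate that $F_i(\omega)$ repeats a value already revealed for $\omega$. Then $c(T)=\sum_{\omega,i}w_\omega Z_{\omega,i}$, and each indicator equals $1$ with conditional probability at most $t/M$. Put $b=\epsilon M/t>1$. Convexity gives $b^u-1\le ub$ for $0\le u\le1$, and therefore
\[
\E\big[b^{\rho w_\omega Z_{\omega,i}}\,\big|\,\text{past}\big]\le1+\frac tM\rho w_\omega b\le e^{\epsilon\rho w_\omega}.
\]
Markov's inequality and $2e^2<15$ yield
\[
\Pr[c(T)>\epsilon t]\le\Big(\frac eb\Big)^{\epsilon\rho t}\le\Big(\frac t{2eK}\Big)^{\epsilon\rho t}.
\]
There are at most $(eN/t)^t$ sets of size $t$. Since $\epsilon\rho\ge2+\ln(N/K)$, we have
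\[
\frac{eN}t\Big(\frac t{2eK}\Big)^{\epsilon\rho}\le\frac{eN}{2K}e^{-\epsilon\rho}\le\frac1{2e}.
\]
Thus \eqref{eq:expand} fails with probability at most $\sum_{t\ge1}(2e)^{-t}<1$.

Fix functions satisfying \eqref{eq:expand}. Given $S$, let $B$ be the set of all $i\notin S$ with $w(\cN(i)\cap\cN(S))>2\epsilon$. Then $|B|<K$, because adding $K$ members of $B$ to $S$ would give a collision weight above $2\epsilon K$. For every nonempty $T\subset S\cup B$, it follows that
\[
\sum_{i\in T}w\big(\cN(i)\cap\cN(T\setminus\{i\})\big)\le2c(T)\le2\epsilon|T|.
\]
So some member of $T$ overlaps the others in weight at most $2\epsilon$. Place it last and repeat with the rest. This orders $S\cup B$ so that each message overlaps its predecessors in weight at most $2\epsilon$.

Assign each pair in $\cN(S\cup B)$ to the first message whose graph contains it, and let $A_S$ consist of the pairs assigned to members of $S$. This gives \eqref{eq:hash1}, and \eqref{eq:hash2} for $i\in B$. For the other messages, \eqref{eq:hash2} follows from $A_S\subset\cN(S)$.
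\end{IEEEproof}

We also need transmission codes whose errors are mostly detected. Fix a capacity-achieving $P$, and let
\begin{equation}
\Sigma_m:=\sum_{t=1}^m\log\frac{W(Y_t|X_t)}{Q_C(Y_t)}
\end{equation}
for i.i.d.\ pairs $(X_t,Y_t)$ with law $P(x)W(y|x)$.

\begin{lemma}\label{lem:tag}
For all $m\ge0$ and $M\ge1$, there is a code of length $m$ with $M$ codewords and disjoint decoding sets, not necessarily covering $\cY^m$, with the following properties. Each codeword misses its own decoding set with probability at most $\Pr[\Sigma_m\le\log(2n^2M)]+1/n$, and is decoded as another codeword with probability at most $2/n$.
\end{lemma}
\begin{IEEEproof}
Feinstein's lemma \cite{Fei} provides, for any $\Gamma>0$, a code with $M'$ words and maximal error at most $\Pr[\Sigma_m\le\log\Gamma]+M'/\Gamma$. Take $M'=2nM$ and $\Gamma=nM'$. Keep $2M$ words chosen uniformly at random, together with their decoding sets. Given that one word is kept, any other is kept with probability at most $1/n$. For some choice, the average probability of decoding to a wrong word is therefore at most $1/n$. Keep the better half of these words.
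\end{IEEEproof}

From now on, we apply Lemma~\ref{lem:hash} with
\begin{equation}\label{eq:parameters}
\epsilon=1/n,\qquad\rho=\lceil n2^{r+1}\rceil,\qquad M=15nK.
\end{equation}
To send $i$, the encoder draws $\omega$ uniformly from $[\rho]$. It transmits $(\omega,F_i(\omega))$ with the code of Lemma~\ref{lem:tag} of length $n$ and size $\rho M$. The receiver accepts if it decodes a pair and this pair lies in $A_S$. Then $\lambda_2\le4/n$ and
\begin{equation}
\lambda_1\le\Pr[\Sigma_n\le r+k+O(\log n)]+3/n.
\end{equation}
The law of large numbers gives the first-order claim. The central limit theorem, with $V(P)=V_\ell$, gives the second-order claim.

\subsection{Converse}
The next lemma is used in all three converses. It holds with and without feedback.

\begin{lemma}\label{lem:converse}
Let $\cM$ be a nonempty set of messages of an $(n,N,K,\lambda_1,\lambda_2)$-code, and let $Q$ be a measure on $\cY^n$ of mass at most $1$. Suppose that for each $i\in\cM$ there is a measure $\mu_i$ of mass at least $a$ with $\mu_i\le Q_i$ and $\mu_i\le\Gamma Q$. Then
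\begin{equation}
\lambda_1+\lambda_2\ge a-\sqrt{\Gamma/\min\{K,|\cM|\}}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We may assume $m:=|\cM|\le K$. Draw independent fair signs $s_i$, $i\in\cM$. Since $N\ge2K$, there is a set $S$ of size $K$ with $S\cap\cM=\{i:s_i=1\}$. The quantity $s_i(Q_i(\cD_S)-Q_i(\cD_S^c))$ is at least $1-2\lambda_1$ if $s_i=1$, and at least $1-2\lambda_2$ otherwise. Hence
\begin{align*}
1-\lambda_1-\lambda_2&\le\frac1m\E\Big\|\sum_is_iQ_i\Big\|_1\\
&\le1-a+\frac1m\sum_{y^n}\Big(\sum_i\mu_i(y^n)^2\Big)^{1/2}.
\end{align*}
By $\mu_i^2\le\Gamma Q\mu_i$ and the Cauchy--Schwarz inequality, the last sum is at most $\sqrt{\Gamma m}$.
\end{IEEEproof}

Put $\Gamma=2^{r+k}/n^4$, which exceeds $1$ in both regimes that we have to consider. For $x^n\in\cX^n$, let $\mu_{x^n}$ be the restriction of $W^n(\cdot|x^n)$ to the outputs with
\begin{equation}\label{eq:truncate}
\sum_{t=1}^n\log\frac{W(y_t|x_t)}{P_{x^n}W(y_t)}\le\log\Gamma-|\cX|\log(n+1).
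\end{equation}
Then $\mu_{x^n}\le\Gamma Q$, where $Q$ is the uniform mixture of $(PW)^n$ over all input types $P$. Let $a$ be the smallest mass of any $\mu_{x^n}$. We claim that
\begin{equation}\label{eq:rand-claim}
\lambda_1+\lambda_2\ge a-o(1).
\end{equation}

If $N/K\le n^2$, then $\Gamma/K\le\log(2n^2)/n^4$. The claim follows from Lemma~\ref{lem:converse} with $\mu_i=\sum_{x^n}P_i(x^n)\mu_{x^n}$.

If $N/K>n^2$, form $K$ disjoint groups of $v=\lfloor N/K\rfloor$ messages. Consider the sets $S$ that contain one message from each group. Let $P_S$, $Q_S$, and $\mu_S$ be the averages of $P_i$, $Q_i$, and $\mu_i$ over $i\in S$. Draw $m=\lceil n\Gamma\rceil$ inputs independently from $P_S$, and let $\hat\mu$ be the average of their measures $\mu_{x^n}$. The variance of $\hat\mu(y^n)$ is at most $\Gamma Q(y^n)\mu_S(y^n)/m$, so $\E\|\hat\mu-\mu_S\|_1\le n^{-1/2}$. Assign to each $S$ an $m$-tuple that meets this bound.

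Some tuple is assigned to a fraction at least $|\cX|^{-nm}$ of the sets, and $nm\log|\cX|=O(2^{r+k}/n^2)$. On the other hand, let $j=\lceil K/n\rceil$. The fraction of sets that share at least $j$ messages with a given one is at most
\[
\binom Kjv^{-j}\le\Big(\frac{en}v\Big)^j\le\Big(\frac{2N}K\Big)^{-j/3}\le2^{-2^{r+k}/(3n)}.
\]
Thus two sets $S,S'$ have the same tuple and share fewer than $K/n$ messages. For these,
\[
1-\lambda_1-\lambda_2-\frac1n\le Q_S(\cD_S)-Q_{S'}(\cD_S)\le1-a+\frac2{\sqrt n},
\]
which proves \eqref{eq:rand-claim}.

The sum in \eqref{eq:truncate} has mean $nI(P_{x^n},W)\le nC$ and variance $nV(P_{x^n})$, and the threshold is $r+k-O(\log n)$. If $\liminf(r+k)/n>C$, Chebyshev's inequality gives $a\to1$. In the second-order regime, consider any subsequence along which the types of the inputs attaining $a$ converge to some $P$. If $I(P,W)<C$, then again $a\to1$. Otherwise $PW=Q_C$ is strictly positive, so the summands are uniformly bounded. The central limit theorem for triangular arrays then gives
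\[
\liminf a\ge\Phi\big(\ell/\sqrt{V(P)}\big)\ge\Phi\big(\ell/\sqrt{V_\ell}\big).
\]
This completes the proof.

\section{Proof of Theorem \ref{thm:det}}\label{sec:proof-det}
\subsection{Achievability}
Let $(N,K)$ have rates with $0<\kappa<R<G(\kappa)$. Such pairs are dense in the stated region. By lower semicontinuity, there are $\gamma>0$ and a distribution $P$ with rational entries such that $G(P,\kappa+\gamma)\ge R+5\gamma$. By \eqref{eq:identity},
\begin{equation}
\Delta:=H(P)-G(P,\kappa+\gamma)
\end{equation}
is the largest value of $H(X|U,Y)$ subject to $I(X;Y|U)\le\kappa+\gamma$. Choose integers $L\ge2$ and $c\ge3$ with
\begin{equation}\label{eq:constants}
\frac{\kappa L}{L-1}<\kappa+\gamma,\quad\frac{\log|\cX|}L<\gamma,\quad c\gamma>1+\log|\cX|.
\end{equation}
Choose $d>0$ so small that Hamming balls of radius $dn$ in $\cX^n$ have at most $2^{n\gamma}$ elements. Finally, fix $\epsilon\in(0,\frac12)$. None of the earlier constants depends on $\epsilon$.

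After discarding a bounded number of channel uses, we can split $[n]$ into $L$ equal blocks for which $P$ is a type. Let $\cT$ be the set of words that have type $P$ on each block, so that $|\cT|=2^{nH(P)-o(n)}$. In what follows, $J$ is either $[n]$ or the complement of one block, and $W_J(\cdot|x^n)$ is the law of $Y_J=(Y_t)_{t\in J}$. For $x^n\in\cT$, define the threshold set
\[
B_J(x^n):=\Big\{y_J:\log\frac1{W_J(y_J|x^n)}\le|J|H(W|P)+n^{2/3}\Big\}.
\]
It has at most $2^{|J|H(W|P)+n^{2/3}}$ elements, and its probability under $W_J(\cdot|x^n)$ is at least $1-\epsilon$. For $F\subset\cT$, let $B_J(F)$ be the union of these sets over $F$. The \emph{container} of $F$ is
\begin{equation}
\bar F_J:=\{x^n\in\cT:\ W_J(B_J(F)|x^n)\ge\epsilon\}\supset F.
\end{equation}

\begin{lemma}\label{lem:container}
If $1\le|F|\le cK$, then $|\bar F_J|\le|F|\,2^{n(\Delta+\gamma)}$.
\end{lemma}
\begin{IEEEproof}
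Let $X^n$ be uniform on $\bar F_J$. We use the blowing-up lemma \cite[Ch.~5]{CK}: if a set has probability at least $\epsilon$ under a product measure on at most $n$ coordinates, then its Hamming neighborhood of radius $n^{2/3}$ has probability $1-o(1)$, uniformly in the set and the measure. This neighborhood of $B_J(F)$ has at most $2^{o(n)}|B_J(F)|$ elements. Hence $H(Y_J)\le\log|B_J(F)|+o(n)$. Since $H(Y_J|X^n)=|J|H(W|P)$, we obtain
\begin{equation}\label{eq:container-info}
I(X^n;Y_J)\le\log|F|+o(n)\le n\kappa+o(n).
\end{equation}
Let $T$ be independent and uniform on $J$, and set $X=X_T$, $Y=Y_T$, and $U=(T,Y_{J\cap[T-1]})$. Then $X\sim P$, and $U-X-Y$ is a Markov chain with channel $W$. The chain rule gives $|J|\,I(X;Y|U)=I(X^n;Y_J)$. By \eqref{eq:constants} and \eqref{eq:container-info}, $I(X;Y|U)\le\kappa+\gamma$, so $H(X|U,Y)\le\Delta$. Therefore
\[
H(X^n|Y_J)\le\sum_{t=1}^nH(X_t|Y_J)\le n\Delta+\frac nL\log|\cX|.
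\]
Adding the first inequality of \eqref{eq:container-info} bounds $H(X^n)=\log|\bar F_J|$ as claimed.
\end{IEEEproof}

\paragraph{The codebook}
Keep each word of $\cT$ independently with probability $2^{-n(\Delta+2\gamma)}$. Let $|F|=j\le cK$. By Lemma~\ref{lem:container}, the probability of keeping at least $cj$ words of $\bar F_J$ is at most $(e2^{-n\gamma}/c)^{cj}\le2^{-n\gamma cj}$. There are at most $|\cX|^{nj}$ such sets $F$. By \eqref{eq:constants}, the union bound over all $F$ and $J$ is at most $(L+1)\sum_{j\ge1}2^{-nj}$, which tends to $0$.

With probability tending to $1$, we also keep at least $2^{n(R+3\gamma)-o(n)}$ words. Greedily selecting words at pairwise distance greater than $dn$ loses a factor of at most $2^{n\gamma}$. We obtain a codebook $\cC$ of size $N$ and minimum distance greater than $dn$ such that
\begin{equation}\label{eq:sparse}
|\cC\cap\bar F_J|\le c|F|\quad\text{for all }J\text{ and all }|F|\le cK.
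\end{equation}

Let $\delta>0$ be the smallest $\ell_1$-distance between two rows of $W$, and set $\beta=\delta^2/8$.

\begin{lemma}\label{lem:subcode}
Every nonempty $S'\subset\cC$ with $|S'|\le cK$ is a transmission code with maximal error probability at most $2\eta$, where $\eta=6\epsilon L\log|\cX|/(\beta d)$.
\end{lemma}
\begin{IEEEproof}
Fix $J$. Starting from $F=\emptyset$, add words of $S'\setminus\bar F_J$ to $F$ one at a time, for as long as possible. At the end $S'\subset\bar F_J$, so $|F|\ge|S'|/c$ by \eqref{eq:sparse}. Give each word of $F$ the part of its threshold set that is not covered by earlier words. Then $F$ can be decoded from $Y_J$ with maximal error at most $2\epsilon$. Remove $F$ from $S'$ and repeat. This partitions $S'$ into at most $1+c\ln(cK)=O(n)$ such codes.

Let $X^n$ have an arbitrary distribution on $S'$. Reveal the index of its part and apply Fano's inequality. This gives, for every $J$,
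\begin{align}
H(X^n|Y_J)&\le O(\log n)+2\epsilon n\log|\cX|\nonumber\\
&\le3\epsilon n\log|\cX|.\label{eq:equivocation}
\end{align}
Write $Y_{-t}$ for all outputs except $Y_t$. If $J^c$ is a block, then
\begin{align*}
H(X^n|Y_J)&\ge I(X^n;Y_{J^c}|Y_J)\\
&\ge\sum_{t\in J^c}\big(H(Y_t|Y_{-t})-H(Y_t|X_t)\big).
\end{align*}
The summands equal $I(X_t;Y_t|Y_{-t})$. Summing over the $L$ blocks and using \eqref{eq:equivocation}, we find
\begin{equation}\label{eq:exit}
\sum_{t=1}^nI(X_t;Y_t|Y_{-t})\le3\epsilon Ln\log|\cX|.
\end{equation}

For any input distribution $P'$, at most one row of $W$ is at $\ell_1$-distance less than $\delta/2$ from $P'W$. Pinsker's inequality, applied to the other rows, gives
\[
I(P',W)\ge\beta\big(1-\max_xP'(x)\big).
\]
Apply this to the conditional law of $X_t$ given $Y_{-t}$. By \eqref{eq:exit}, the most likely values of the symbols $X_t$ given $Y_{-t}$ form a word whose expected distance from $X^n$ is at most $3\epsilon Ln\log|\cX|/\beta$. The nearest word of $S'$ is correct unless this distance exceeds $dn/2$. By Markov's inequality, that has probability at most $\eta$.

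Thus every prior on $S'$ admits a decoder with error at most $\eta$. By the minimax theorem, there is a randomized decoder with error at most $\eta$ for every word. For each output, choose the word to which this decoder gives probability above $\frac12$, if there is one. This at most doubles each error probability.
\end{IEEEproof}

\paragraph{The decoding sets}
Identify messages with codewords. Given $S$, let $S'=\cC\cap\bar S_{[n]}$. This set contains $S$, and $|S'|\le cK$ by \eqref{eq:sparse}. The receiver accepts if $y^n\in B_{[n]}(S)$ and the decoder for $S'$ from Lemma~\ref{lem:subcode} returns a word of $S$.

A word of $S$ is rejected with probability at most $\epsilon+2\eta$. A word of $S'\setminus S$ is accepted with probability at most $2\eta$. Any other codeword reaches $B_{[n]}(S)$ with probability less than $\epsilon$. Since $\epsilon$ was arbitrary and $\eta$ is proportional to it, $\lambda^*\to0$.

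\subsection{Converse}
Let $(N,K)$ have rates with $R>G(\kappa)$. For a given $P$, take an optimal $U$ in \eqref{eq:G}. Independently with probability $\theta$, replace it by $X$, written in a disjoint alphabet. The new $U$ has at most $2|\cX|+1$ values and satisfies
\[
I(X;Y|U)\le(1-\theta)\kappa,\quad I(X;U,Y)\le G(\kappa)+\theta\log|\cX|.
\]
This shows that the nonincreasing function $G$ is left-continuous, so the stated region is closed. For small $\theta$, it also gives a $\gamma>0$, independent of $P$, such that
\begin{equation}\label{eq:cloud}
I(X;Y|U)\le\kappa-2\gamma,\qquad I(X;U,Y)\le R-2\gamma.
\end{equation}

Now let $P$ be the most frequent type among the $N$ codewords. Round the law of $(X,U)$ to a joint type with $X$-marginal $P$. By uniform continuity, \eqref{eq:cloud} still holds up to $o(1)$. A uniformly chosen $u^n$ of type $P_U$ has this joint type with a given word of type $P$ with probability $2^{-nI(U;X)+o(n)}$. Hence, for some $u^n$, the set $\cM$ of messages whose codewords have this joint type with $u^n$ satisfies
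\[
\tfrac1n\log|\cM|\ge R-I(U;X)-o(1)\ge I(X;Y|U)+2\gamma-o(1).
\]

Let $Q(y^n)=\prod_tP_{Y|U}(y_t|u_t)$ and $\Gamma=2^{n(I(X;Y|U)+\gamma)}$. For $i\in\cM$, let $\mu_i$ be the restriction of $Q_i$ to $\{Q_i\le\Gamma Q\}$. Under $Q_i$, the variable $\log(Q_i/Q)$ is a sum of independent terms with total mean $nI(X;Y|U)$. Its variance is $O(n)$, because the second moments of $\log W(Y|X)$ and $\log P_{Y|U}(Y|U)$ are bounded in terms of $|\cY|$. So the mass of $\mu_i$ tends to $1$. Since $\Gamma/\min\{K,|\cM|\}\to0$, Lemma~\ref{lem:converse} gives $\lambda^*\to1$.

\section{Proof of Theorem \ref{thm:fb}}\label{sec:proof-fb}
\subsection{Achievability}
In the first phase, a deterministic encoder repeats a symbol that attains $H^*$, and a randomized encoder sends i.i.d.\ symbols with output law $Q_H$. In both cases the outputs are i.i.d.\ with some law $Q_0$ of entropy $H^*$. With the parameters \eqref{eq:parameters}, this phase ends at time
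\begin{equation}
\tau:=\min\{t:\ Q_0^t(Y^t)\le1/\rho\},
\end{equation}
which both terminals observe. The seeds are the stopped sequences $\omega=y^\tau$ with $\tau\le n$, and the weights are their probabilities. These weights satisfy the assumptions of Lemma~\ref{lem:hash}.

In the second phase, the encoder sends $F_i(\omega)$ with the code of Lemma~\ref{lem:tag} of length $n-\tau$ and size $M$. The receiver accepts if $\tau\le n$ and it decodes a tag $j$ with $(\omega,j)\in A_S$. Then $\lambda_2\le4/n$ and
\begin{equation}\label{eq:fb-error}
\lambda_1\le\Pr[\tau>n\text{ or }\Sigma_{n-\tau}\le k+O(\log n)]+3/n,
\end{equation}
where the random walk $\Sigma$ is independent of $\tau$. Since $\tau/n\to R/H^*$ in probability, this tends to $0$ if $R/H^*+\kappa/C<1$.

For the second-order claim, note that $\tau\le t$ if and only if $-\log Q_0^t(Y^t)\ge\log\rho$. By the central limit theorem, $(\tau-r/H^*)/\sqrt n$ converges in distribution to a centered normal variable with variance $\alpha V_H/(H^*)^2$. Conditioning on $\tau$ shows that $(\Sigma_{n-\tau}/C-(n-\tau))/\sqrt n$ converges jointly with it to an independent centered normal variable with variance $(1-\alpha)V/C^2$. By \eqref{eq:fb-second}, the second event in \eqref{eq:fb-error} reads
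\[
\Big(\frac{\Sigma_{n-\tau}}C-(n-\tau)\Big)-\Big(\tau-\frac r{H^*}\Big)\le\ell\sqrt n+o(\sqrt n).
\]
Its probability tends to $\Phi(\ell/\sigma)$, while $\Pr[\tau>n]\to0$.

\subsection{Converse}
Consider codes with rates $R,\kappa>0$, and set
\[
r'=r-(|\cY|+4)\log n,\quad k'=k-(|\cY|+1)\log(n+1).
\]
Let $\Pr_i$ denote probabilities when message $i$ is sent. Define $h_0=0$ and
\begin{equation}
h_t:=\begin{cases}-\sum_{s\le t}\log W(Y_s|X_s)&\text{(deterministic)},\\ tH(P_{Y^t})&\text{(randomized)}.\end{cases}
\end{equation}
For a fixed message, $h_t$ is a function of $Y^t$. Let $\tau$ now be the first time with $h_t\ge r'$, or $n$ if there is none. We call $Y^\tau$ the \emph{leaf}.

\paragraph{Counting the first phase}
For each message and each $t<n$, at most $(n+1)^{|\cY|}2^{r'}$ sequences $y^t$ satisfy $h_t<r'$. In the deterministic case, each of them has probability above $2^{-r'}$. In the randomized case, this follows by counting types. Every leaf extends such a sequence by one symbol. So each message has at most
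\[
\Lambda:=\big\lceil|\cY|(n+1)^{|\cY|+1}2^{r'}\big\rceil
\]
leaves. Round their probabilities down to multiples of $1/(n\Lambda)$. The resulting measure has mass at least $1-1/n$, and it is specified by a list of at most $n\Lambda$ sequences of length at most $n$. The logarithm of the number of such measures is at most
\[
n(n+1)\Lambda\log|\cY|=O(2^r/n),
\]
which is less than $2^r-1=\log(N/K)$. Hence there is a set $\cM$ of $K$ messages that share the same rounded measure $\nu$. Its support is prefix-free and consists of leaves of all these messages.

\paragraph{Bounding the second phase}
Let
\begin{equation}
g:=\sum_{t>\tau}\log W(Y_t|X_t)+(n-\tau)H(P_{Y_{\tau+1}^n}),
\end{equation}
with $g=0$ if $\tau=n$, and let $\cE=\{g\le k'\}$. If $y^n$ has a prefix $y^t$ in the support of $\nu$, define, for $i\in\cM$,
\begin{align*}
Q(y^n)&:=\nu(y^t)\,(n+1)^{-|\cY|}\,2^{-(n-t)H(P_{y_{t+1}^n})},\\
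\mu_i(y^n)&:=\frac{\nu(y^t)}{\Pr_i[Y^t=y^t]}\,{\Pr}_i[Y^n=y^n,\ \cE].
\end{align*}
Otherwise, set both to $0$. Counting types shows that $Q$ has mass at most $1$. Also, $\mu_i\le Q_i$, and $\mu_i$ has mass at least $\Pr_i[\cE]-1/n$. For each strategy, the event $\cE$ implies
\[
\prod_{s>t}W(y_s|x_s)\le2^{k'}2^{-(n-t)H(P_{y_{t+1}^n})}.
\]
Averaging over the strategy given $Y^t=y^t$ yields $\mu_i\le\Gamma Q$ with $\Gamma=K/(n+1)$. By Lemma~\ref{lem:converse},
\begin{equation}\label{eq:fb-converse}
\lambda_1+\lambda_2\ge\min_i{\Pr}_i[\cE]-o(1).
\end{equation}

\paragraph{The martingale}
Fix a message that attains this minimum. On $\cE^c$ we have $g>k'>0$, and hence $\tau<n$ and $h_\tau\ge r'$. Let $a_1(x,y)=-\log W(y|x)$ in the deterministic case and $a_1(x,y)=-\log Q_H(y)$ in the randomized case. Let $a_2(x,y)=\log(W(y|x)/Q_C(y))$. Define
\begin{equation}
\xi_t:=\begin{cases}a_1(X_t,Y_t)/H^*,&t\le\tau,\\ a_2(X_t,Y_t)/C,&t>\tau.\end{cases}
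\end{equation}
Let $\mathcal H_t$ be generated by the strategy and $Y^t$. Both $X_t$ and the event $\{t\le\tau\}$ are $\mathcal H_{t-1}$-measurable. The definition of $H^*$, \eqref{eq:kkt}, and the properties of $Q_C$ give $\E[\xi_t|\mathcal H_{t-1}]\le1$. The martingale
\[
Z_t:=\sum_{s\le t}\big(\xi_s-\E[\xi_s|\mathcal H_{s-1}]\big)
\]
has increments bounded by a constant that depends only on $W$. Since entropy is at most cross entropy, we have $h_\tau\le\sum_{t\le\tau}a_1(X_t,Y_t)$ and $g\le\sum_{t>\tau}a_2(X_t,Y_t)$. Therefore
\begin{equation}\label{eq:martingale}
Z_n\ge\frac r{H^*}+\frac kC-n-O(\log n)\quad\text{on }\cE^c.
\end{equation}
If $R/H^*+\kappa/C>1$, Chebyshev's inequality gives $\Pr_i[\cE^c]\to0$. With \eqref{eq:fb-converse}, this proves the strong converse.

\paragraph{The second-order term}
Let $\mathcal A$ be the event that, for all $x$, $y$, and $t\le n$,
\[
\Big|\sum_{s\le t}\ind\{X_s=x\}\big(\ind\{Y_s=y\}-W(y|x)\big)\Big|\le n^{2/3}.
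\]
By Doob's maximal inequality, $\Pr_i[\mathcal A]\to1$. Let $P'$ and $P''$ be the input types up to and after time $\tau$. Let $\psi(P)=H(W|P)$ in the deterministic case and $\psi(P)=H(PW)$ in the randomized case. Uniformly on $\mathcal A$, we have $h_\tau=\tau\psi(P')+o(n)$ and $g=(n-\tau)I(P'',W)+o(n)$. On $\mathcal A\cap\cE^c$, it follows that
\begin{align*}
\tau\psi(P')&\ge\alpha nH^*-o(n),\\
(n-\tau)I(P'',W)&\ge(1-\alpha)nC-o(n).
\end{align*}
Since $\psi\le H^*$ and $I\le C$, this forces $\tau=\alpha n+o(n)$, $\psi(P')=H^*-o(1)$, and $I(P'',W)=C-o(1)$. By compactness, $P'$ and $P''$ are within $o(1)$ of the respective sets of maximizers.

On these sets, $\sum_xP(x)\Var_{W(\cdot|x)}[a_j(x,Y)]$ equals $V_H$ for $j=1$ and $V$ for $j=2$. This follows from the simple-dispersion condition and the equality case of \eqref{eq:kkt}. Hence the sum $\langle Z\rangle_n$ of the conditional variances of the increments satisfies
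\begin{equation}
\langle Z\rangle_n=n\sigma^2+o(n)\quad\text{uniformly on }\mathcal A\cap\cE^c.
\end{equation}
By \eqref{eq:fb-second}, \eqref{eq:martingale}, and Lemma~\ref{lem:clt} in the Appendix, $\limsup\Pr_i[\cE^c]\le1-\Phi(\ell/\sigma)$. Inserting this into \eqref{eq:fb-converse} completes the proof.

\section{Conclusion}
We determined the capacity region of $K$-identification over every DMC, for randomized and deterministic encoders, with and without noiseless feedback. When randomness is available, the task requires a seed of about $\log\log(2N/K)$ bits and a tag of about $\log K$ bits. Feedback changes the cost of the seed but not that of the tag, and the two costs add. Without randomness, the limit is set by the clusters that every large codebook must contain.

Some questions remain. We have no second-order term for deterministic codes without feedback, or for feedback codes when the simple-dispersion condition fails. Our codes are also obtained by random selection, and efficient constructions with the same rates would be of interest.

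\appendix
\begin{lemma}\label{lem:clt}
For each $n$, let $(Z_t)_{t\le n}$ be a martingale with $Z_0=0$ and increments bounded by a fixed constant $c\ge1$. Let $\sigma>0$, $\ell_n\to\ell$, and $0\le\delta_n\to0$. Then
\begin{multline}
\limsup_{n\to\infty}\Pr\big[Z_n\ge\ell_n\sqrt n,\ |\langle Z\rangle_n-n\sigma^2|\le n\delta_n\big]\\
\le1-\Phi(\ell/\sigma).
\end{multline}
\end{lemma}
\begin{IEEEproof}
Continue the martingale after time $n$ with independent fair signs. Let $T$ be the first time with $\langle Z\rangle_t\ge n(\sigma^2-\delta_n)$, and let $T'$ be the first time with $\langle Z\rangle_t>n(\sigma^2+\delta_n)$. Both are bounded stopping times.

The martingale central limit theorem \cite[Corollary~3.1]{HH} states that a martingale array whose increments tend to $0$ uniformly, and whose conditional variances sum to $\sigma^2+o(1)$, is asymptotically normal with mean $0$ and variance $\sigma^2$. It applies to $Z_T/\sqrt n$. Moreover, Doob's inequality gives
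\[
\E\max_{T\le t\le T'}(Z_t-Z_T)^2\le4(2n\delta_n+c^2)=o(n).
\]
On the event in the statement, $T\le n<T'$. For any $\zeta>0$, its probability is therefore at most $\Pr[Z_T\ge(\ell_n-\zeta)\sqrt n]+o(1)$. Let $n\to\infty$ and then $\zeta\to0$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{AD1} R. Ahlswede and G. Dueck, ``Identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, pp. 15--29, 1989.
\bibitem{Ahl} R. Ahlswede, ``General theory of information transfer: Updated,'' \emph{Discrete Appl. Math.}, vol. 156, no. 9, pp. 1348--1388, 2008.
\bibitem{ZF1} J. Zhu and M. Frey, ``Beyond identification: Computing Boolean functions via channels,'' arXiv:2601.12640, 2026.
\bibitem{ZF2} J. Zhu and M. Frey, ``Capacity regimes for Boolean function computation via channels,'' arXiv:2608.10816, 2026.
\bibitem{He} Y. He, G. Yu, and J. Zhu, ``Task-oriented Boolean function computation: Practical code constructions,'' arXiv:2610.01228, 2026.
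\bibitem{SPBD} M. J. Salariseddigh, U. Pereg, H. Boche, and C. Deppe, ``Deterministic identification over channels with power constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 1, pp. 1--24, 2022.
\bibitem{Dab} O. Dabbabi, M. J. Salariseddigh, C. Deppe, and H. Boche, ``Deterministic K-identification for binary symmetric channel,'' arXiv:2305.04260, 2023.
\bibitem{AD2} R. Ahlswede and G. Dueck, ``Identification in the presence of feedback---a discovery of new capacity formulas,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, pp. 30--36, 1989.
\bibitem{MDJ} M. A. Mross, C. Deppe, and E. A. Jorswieck, ``The second-order coding rate of identification with noiseless feedback,'' arXiv:2611.41107, 2026.
\bibitem{BMRV} H. Buhrman, P. B. Miltersen, J. Radhakrishnan, and S. Venkatesh, ``Are bitvectors optimal?'' \emph{SIAM J. Comput.}, vol. 31, no. 6, pp. 1723--1744, 2002.
\bibitem{HV} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, pp. 752--772, 1993.
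\bibitem{Wat} S. Watanabe, ``Minimax converse for identification via channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 1, pp. 25--34, 2022.
\bibitem{WSA} A. B. Wagner, N. V. Shende, and Y. Altu\u{g}, ``A new method for employing feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 11, pp. 6660--6681, 2020.
\bibitem{KW} D. J. Kleitman and K. J. Winston, ``On the number of graphs without 4-cycles,'' \emph{Discrete Math.}, vol. 41, no. 2, pp. 167--172, 1982.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{Kud} S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu, and R. Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 7, pp. 4298--4316, 2017.
\bibitem{PSW} F. Pernice, O. Sprumont, and M. Wootters, ``List-decoding capacity implies capacity on the $q$-ary symmetric channel,'' in \emph{Proc. ACM Symp. Theory Comput. (STOC)}, 2025.
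\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 5, pp. 2307--2359, 2010.
\bibitem{WW} H. S. Witsenhausen and A. D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 5, pp. 493--501, 1975.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 6, pp. 769--772, 1973.
\bibitem{Fei} A. Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol. 4, no. 4, pp. 2--22, 1954.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\end{thebibliography}

\end{document}
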